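# Semiclassical sum rule for shot noise, and suppression below one third by the Hall effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact sum rule is derived from the Boltzmann-Langevin equation for the shot noise of a two-terminal conductor of any shape, with barriers of any transparency, in any magnetic field. In the diffusive limit the ratio of shot noise to Poisson noise equals $\frac13-2\langle u^2\rangle$, where $u$ is the change of the normalized potential upon field reversal. In the presence of a Hall effect, one third is therefore a sharp upper bound rather than a universal value. A corresponding bound holds for the generating function of all cumulants. The noise of a long Hall bar is obtained in closed form at every Hall angle, and interpolates between one third and zero.

PACS numbers: 72.70.+m, 73.50.Td, 73.50.Jt

A current $I$ of independently transmitted electrons has the zero-frequency noise power $P_{\rm Poisson}=2e|I|$. In a degenerate conductor the Pauli principle lowers the noise power $P$. The Fano factor $F=P/P_{\rm Poisson}$ of a diffusive wire is $\frac13$, both quantum mechanically [1] and semiclassically [2]. De Jong and Beenakker [3] expressed $P$ in terms of classical transmission probabilities. For $n$ identical planar barriers they showed that $F\to\frac13$ as $n\to\infty$, whatever the transparency.

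Nazarov [4] and Sukhorukov and Loss [5] proved that the value $\frac13$ holds for any shape and any distribution of disorder. The entire distribution of transmitted charge [6] has also been recovered without phase coherence [7,8], and found to be independent of geometry [9]. These arguments assume a symmetric conductivity tensor. Less is known when there is a Hall effect. Von Oppen [10] found that a Corbino disc retains $F=\frac13$. Khalaf, Skvortsov, and Ostrovsky [11] found less noise in a one-dimensional wire with protected chiral modes. Conductance fluctuations are known to depend on the Hall angle [12]. Pozderac and Skinner [13], on the other hand, concluded that the closely related ratio of Johnson noise to Joule heating is unaffected by a Hall conductivity, in any geometry.

In this paper we determine when the one-third suppression holds and what replaces it otherwise. We extend the $n$-barrier formula of Ref. [3] to an identity for arbitrary geometry and magnetic field. It shows that a Hall effect can only lower the Fano factor of a diffusive conductor, and it corrects the conclusion of Ref. [13]. We then bound the full counting statistics and solve the Hall bar. We work throughout within the semiclassical theory, at conductance $G\gg G_0\equiv e^2/h$. The temperature is zero and the scattering elastic, unless stated otherwise.

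Let us first recall the kinetic theory [3,14]. A voltage $V$ is applied between a left and a right reservoir. Within the energy window $e|V|$, the mean occupation $f$ of a state is the probability that its electron came from the left. Let $T$ be the probability that an electron in that state will leave to the right. Both $f$ and $T$ are constant along a free flight, which may be curved by the Lorentz force.

A scattering event connects incoming states 1, 2 to outgoing states 3, 4. With probability $\Gamma$ it sends $1\to3$ and $2\to4$, and otherwise it sends $1\to4$ and $2\to3$. Hence

$$f_3=\Gamma f_1+(1-\Gamma)f_2,\qquad T_1=\Gamma T_3+(1-\Gamma)T_4, \tag{1}$$

and likewise with $1\leftrightarrow2$, $3\leftrightarrow4$. This describes a barrier of any shape and local transparency. Impurity scattering in the Born approximation is the limit of dense events with $\Gamma\to1$. We write $\sum$ for the integral over events with the Liouville flux measure, normalized so that each mode has unit weight. Define

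$$\delta_f=f_1-f_2,\qquad \delta_T=T_3-T_4,\qquad \kappa=\Gamma(1-\Gamma)\delta_T^2,\qquad p=2\Gamma-1 .$$

An event generates noise only if exactly one incoming state is filled, and then $\kappa$ is the variance that it adds to the transmitted charge. With $g=G/G_0$, the Boltzmann-Langevin result is

$$gF=\sum\kappa\,[f_1(1-f_2)+f_2(1-f_1)]. \tag{2}$$

This is the noise formula of Ref. [3], before time-reversal symmetry is used to eliminate $f$.

We now derive the sum rule. Free flights conserve flux, so any function $\Phi(f,T)$ satisfies

$$\sum(\Phi_3+\Phi_4-\Phi_1-\Phi_2)={\sum}_{\rm out}\Phi-{\sum}_{\rm in}\Phi . \tag{3}$$

The sums on the right run over the outgoing and incoming modes of both leads. Let $\tau$ be the probability that an incoming mode reaches the opposite reservoir. The choice $\Phi=T$ gives $\sum_{\rm in}\tau=2g$.

Put $\tilde f=f-\frac12$ and $\tilde T=T-\frac12$, and for each event put $\alpha=\frac12(\tilde f_1+\tilde f_2)$ and $\beta=\frac12(\tilde T_3+\tilde T_4)$. Then $\tilde T_{3,4}=\beta\pm\delta_T/2$ and $\tilde T_{1,2}=\beta\pm p\delta_T/2$. We apply Eq. (3) to the three functions $\tilde T^2-\frac14$, $\tilde T^4-\frac1{16}$, and $\tilde f(\tilde T^3-\frac14\tilde T)$, all of which vanish on outgoing modes. The results are

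$$\sum2\kappa={\sum}_{\rm in}\tau(1-\tau), \tag{4a}$$

$$\sum\kappa\left[12\beta^2+\tfrac12(1+p^2)\delta_T^2\right]={\sum}_{\rm in}\tau(1-\tau)\left[\tfrac12-\tau(1-\tau)\right], \tag{4b}$$

$$\sum\kappa\left[6\alpha\beta+\tfrac12p\,\delta_f\delta_T\right]={\sum}_{\rm in}\tau(1-\tau)\left(\tfrac12\tau-\tfrac14\right). \tag{4c}$$

With $u=\alpha+\beta$, the bracket in Eq. (2) is

$$\tfrac12-2\tilde f_1\tilde f_2=\tfrac12+2\beta^2+4\alpha\beta+\tfrac12\delta_f^2-2u^2. \tag{5}$$

We eliminate the first three terms by adding Eqs. (4a), (4b), (4c) with weights $\frac14,\frac16,\frac23$. The right-hand sides combine to $\frac16\sum_{\rm in}(\tau-\tau^4)$, and we obtain

$$F=\frac13-\frac1{6g}{\sum}_{\rm in}\tau^4+\frac1g\sum\kappa\left[\frac{\delta_f^2}2-\frac{p\,\delta_f\delta_T}3-\frac{(1+p^2)\delta_T^2}{12}\right]-\frac2g\sum\kappa u^2. \tag{6}$$

The first correction to $\frac13$ comes from ballistic transmission, and the second from the finite size of individual scattering steps. The third measures the failure of reciprocity, since microreversibility gives $1-T(\mathbf r,\mathbf k;B)=f(\mathbf r,-\mathbf k;-B)$.

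As a first application, take planar barriers $\Gamma_1,\dots,\Gamma_n$ in zero field. Then $u=0$, and $\delta_f=\delta_T=\tau/\Gamma_i$ at barrier $i$, with $1/\tau=1+\sum_i(1-\Gamma_i)/\Gamma_i$. Equation (6) becomes

$$3F=1-\tau^3+\tau^3\sum_{i=1}^n\frac{(1-\Gamma_i)^2(2+\Gamma_i)}{\Gamma_i^3}. \tag{7}$$

This contains the double-barrier, $n$-barrier, and ballistic-to-diffusive formulas of Ref. [3].

For a general conductor, Eq. (4a) gives $\sum\kappa\le g$. The maximum over $\delta_T$ of the bracket in Eq. (6) is $\delta_f^2[\frac12+p^2/(3+3p^2)]\le\frac23\delta_f^2$. Therefore

$$F\le\tfrac13+\tfrac23\max\delta_f^2 \tag{8}$$

in any geometry and any field. Equality is reached by $n$ equal barriers with $\Gamma\to0$. If all $|\delta_f|,|\delta_T|\le\epsilon$, we also have

$$\Big|F-\tfrac13+\tfrac2g\sum\kappa u^2\Big|\le\epsilon^2+\tfrac13\max\tau^3 . \tag{9}$$

In the diffusive limit the right-hand side vanishes. The Fano factor then tends to $\frac13$ *if and only if* $g^{-1}\sum\kappa u^2\to0$.

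We now examine this limit, using the standard diffusion approximation [5,10,12]. The conductivity tensor $\sigma(\mathbf r)$ is arbitrary, with a positive definite symmetric part $\sigma_s$. The functions $f$ and $T$ obey

$$\nabla\cdot\sigma\nabla f=0,\qquad\nabla\cdot\sigma^{\rm T}\nabla T=0. \tag{10}$$

On insulating boundaries the normal components of $\sigma\nabla f$ and $\sigma^{\rm T}\nabla T$ vanish. On the left contact $(f,T)=(1,0)$, and on the right contact $(f,T)=(0,1)$. Thus $f$ is the normalized electrical potential, and $f^*\equiv1-T$ is that potential in the reversed field. The quantity $u$ becomes $f-f^*$. Applying Green's theorem to $\int\nabla T\cdot\sigma\nabla f$ shows that both problems have the same conductance $G$.

The transpose in Eq. (10) is essential. The fluctuating current density is $\delta\mathbf j=-\sigma\nabla\delta f+\mathbf j_{\rm s}$, where the Langevin source $\mathbf j_{\rm s}$ has covariance proportional to $2\sigma_sf(1-f)$. The current into the right contact is $\int\nabla T\cdot\delta\mathbf j$. The unknown $\delta f$ drops out of this integral precisely because $T$ solves the transposed problem, as in the Shockley-Ramo theorem [15]. One finds

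$$F=2\langle f(1-f)\rangle,\qquad\langle\cdots\rangle\equiv\frac1G\int d\mathbf r\,(\cdots)\,\nabla T\cdot\sigma\nabla T. \tag{11}$$

Let $X(T)$ be a smooth function, and let $n(\mathbf r)$ be any profile equal to 1 on the left contact and 0 on the right. Multiplying the equation for $T$ by $X(T)$, or by $nX'(T)$, and integrating by parts gives

$$\langle X'(T)\rangle=X(1)-X(0),\qquad-\frac1G\int d\mathbf r\,\nabla X(T)\cdot\sigma\nabla n=X'(0)+\langle nX''(T)\rangle. \tag{12}$$

The first relation says that $T$ is uniformly distributed on $[0,1]$. For $n=f$ the left-hand side of the second relation is $X(1)-X(0)$, so that

$$\langle fX''(T)\rangle=\int_0^1(1-T)X''(T)\,dT=\langle f^*X''(T)\rangle. \tag{13}$$

The mean of $f$ on each level set of $T$ is therefore $f^*$. Substituting $f=f^*+u$ into Eq. (11), we find that the term linear in $u$ vanishes, and

$$F=\tfrac13-2\langle u^2\rangle\le\tfrac13, \tag{14}$$

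in agreement with Eq. (9).

To decide when equality holds, multiply both Eqs. (10) by $u^3$, which vanishes on the contacts. This yields

$$\int u^2\,\nabla f\cdot\sigma\nabla f=\int u^2\,\nabla f^*\cdot\sigma\nabla f=\int u^2\,\nabla f^*\cdot\sigma\nabla f^*. \tag{15}$$

It follows that $F$ is even in the field, and that $\langle u^2\rangle=0$ forces $u\nabla u=0$. Hence $F=\frac13$ *if and only if the potential is unchanged by field reversal*. This is so for a symmetric tensor [4,5] and for the Corbino disc [10]. In an isotropic plate with $\sigma_{xy}\neq0$, the two boundary conditions with $f=f^*$ would make $f$ constant along each insulating edge. If such an edge joins the two contacts, then $F<\frac13$ strictly.

By Eq. (13) and Jensen's inequality, the average of any concave function of $f$ is at most its zero-field value. For hot electrons the local temperature is $(\sqrt3/\pi k_B)\,e|V|\sqrt{f(1-f)}$, for any $\sigma$ [5,13]. The known Fano factor $\sqrt3/4$ [16] is thus also an upper bound. For weak heating the temperature rise is proportional to $f(1-f)$, so the increase of the Johnson noise is $3F$ times the value given in Ref. [13]. The discrepancy arises because the weight used there is constructed from $f$ instead of $f^*$.

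The bound extends to the full counting statistics. In the semiclassical theory [7,17], a history $n(\mathbf r,t)$, $\mathbf j(\mathbf r,t)$ obeying the continuity equation has weight $e^{-\mathcal A}$, with

$$\mathcal A=\frac{|V|}e\int dt\,d\mathbf r\,\frac{(\mathbf j+\sigma\nabla n)\cdot\sigma_s^{-1}(\mathbf j+\sigma\nabla n)}{4n(1-n)}. \tag{16}$$

The number $Q$ of transmitted electrons is $|V|/e$ times the time-integrated flux of $\mathbf j$ into the right contact. The cumulant generating function $S(\lambda)$ is the long-time limit of $t^{-1}\max(\lambda Q-\mathcal A)$.

Choose $\chi=X(T)$ with $X(0)=0$ and $X(1)=\lambda$. By continuity, $\lambda Q=(|V|/e)\int dt\,d\mathbf r\;\mathbf j\cdot\nabla\chi$, up to a term that stays bounded in time. Completing the square in $\mathbf j$ bounds the integrand of $\lambda Q-\mathcal A$ by $n(1-n)\nabla\chi\cdot\sigma\nabla\chi-\nabla\chi\cdot\sigma\nabla n$. We use Eq. (12) and maximize pointwise over $n$:

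$$\frac{eS(\lambda)}{|I|}\le X'(0)+\max_n\langle nX''+n(1-n)X'^2\rangle\le X'(0)+\int_0^1\frac{(X''+X'^2)^2}{4X'^2}\,dT. \tag{17}$$

Now take

$$X(T)=\ln\frac{\cosh\eta\,\cosh\eta T}{\cosh\eta(1-T)},\qquad\cosh^2\eta=e^\lambda. \tag{18}$$

For $\lambda<0$, $\eta$ is imaginary with $|\eta|<\pi/2$, and $X$ remains real. One has $X'(0)=\eta\tanh\eta$, and the last integrand in Eq. (17) is $\eta^2\tanh^2\eta(1-T)$. Therefore

$$S(\lambda)\le\frac{|I|}e\,{\rm arcosh}^2\,e^{\lambda/2}\qquad\text{for all real }\lambda. \tag{19}$$

The right-hand side is the zero-field result of Ref. [6]. At a given mean current, a Hall effect thus never increases the probability of a large fluctuation, to exponential accuracy. Trial fields that depend only on the potential were used for symmetric conductors in Ref. [9]. A suppression of density fluctuations by broken detailed balance is known from Ref. [18].

Finally, we calculate $F$ for a homogeneous plate with Hall angle $0<\theta<\pi/2$. Equations (10) and (11) are conformally invariant, so any simply connected plate with two contacts reduces to a rectangle $0<x<L$, $0<y<W$, contacted at $x=0,L$. We set $W=\pi$ during the calculation and abbreviate $c=\cos\theta$, $s=\sin\theta$, $\gamma=\theta/\pi$.

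The potentials for the two field directions follow from the classical conformal mapping [19]. Up to a shift and a scale they are ${\rm Re}\,a$ and ${\rm Re}\,b$, where

$$a'(z)=e^{i\theta}K(z)^{2\gamma},\qquad b'(z)=e^{-i\theta}K(z)^{-2\gamma},\qquad z=x+iy. \tag{20}$$

Here $\ln K$ is analytic, with imaginary part $0$ on the edges and $-\pi/2$ on the contacts. Keeping the symbol $u$ for the unnormalized potential difference, define

$$u={\rm Re}(a-b),\quad v=\tfrac12{\rm Re}(a+b),\quad w={\rm Im}(e^{-i\theta}a-e^{i\theta}b),\quad q=\tfrac12{\rm Im}(e^{-i\theta}a+e^{i\theta}b). \tag{21}$$

The integration constants are chosen so that $u=0$, $v=\mp U/2$ on the contacts, and $w=0$, $q=\mp J/2$ on the edges. Thus $U$ is the voltage, and $J$ is the current in units of $(\sigma_{xx}^2+\sigma_{xy}^2)^{1/2}$. The complex identity $da\wedge db=0$ is equivalent to

$$du\wedge dq=dv\wedge dw,\qquad du\wedge dv-dw\wedge dq=2s\,\Omega, \tag{22}$$

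where $\Omega=dv\wedge dq-\frac14du\wedge dw$. The form $\Omega$ is proportional to $\nabla f^*\cdot\sigma\nabla f\,dx\,dy$ and has integral $UJ$. Since $\int u^2du\wedge dw=0$, Eqs. (14) and (15) give

$$F=\frac13-\frac{2D}{JU^3},\qquad D=\int u^2\,dv\wedge dq. \tag{23}$$

This area integral can be reduced to three integrals taken counterclockwise along the boundary,

$$I_1=\oint qu^2dv,\qquad I_2=\oint vw^2dq,\qquad I_3=\oint u^3dv .$$

To do so, put $D'=\int w^2dv\wedge dq$, $Z=\int qu\,dv\wedge dq$, and $Y=\int u^2dw\wedge dq$. Stokes' theorem, the boundary conditions, and the first of Eqs. (22) give

$$\begin{aligned}
&\textstyle\int vw\,dv\wedge dq=Z, &&\textstyle\int uw\,dw\wedge dv=-\frac12\int w^2du\wedge dv=\frac12Y,\\
&\textstyle\int qu\,du\wedge dv=\frac12(I_1+D), &&\textstyle\int qu\,dw\wedge dq=\frac12D',\\
&\textstyle\int vw\,du\wedge dv=-\frac12D, &&\textstyle\int vw\,dw\wedge dq=\frac12(I_2-D'),\\
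&\textstyle\int qu\,du\wedge dw=\frac12Y, &&\textstyle\int vw\,du\wedge dw=\frac12Y.
\end{aligned} \tag{24}$$

Multiplying the second of Eqs. (22) by $u^2$, $qu$, and $vw$ in turn, and integrating, we find

$$\tfrac13I_3-Y=2sD,\qquad I_1+D-D'=D'-D-I_2=4sZ-\tfrac12sY. \tag{25}$$

One more relation is needed. By Eqs. (22), the forms $\omega_1=w\,dv+u\,dq$ and $\omega_2=w\,dq-u\,dv-2sq\,dv-\frac12su\,dw$ are closed. Moreover $\omega_1$ vanishes along the boundary, so it is the differential of a function that is zero there. Hence $\int\omega_1\wedge\omega_2=0$, which reads

$$D+D'+2sZ+\tfrac34sY=0. \tag{26}$$

Eliminating $D'$, $Z$, and $Y$, we obtain

$$2c^2D=-\tfrac34I_1-\tfrac14I_2-\tfrac13sI_3. \tag{27}$$

This is exact for every aspect ratio.

For a long bar the boundary integrals can be evaluated. The method of images gives $K=\coth(z/2)\tanh[(L-z)/2]\,[1+O(e^{-L})]$. By symmetry it suffices to treat the left half of the lower edge, where we replace $K$ by $\coth(z/2)$. Here and below, the neglected terms are bounded by $e^{-L/2}$ times a polynomial in $L$ and $1/c$. Then $J=\pi$, $u=c(A-B)$, and $v+U/2=c(A+B)/2$, with

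$$A(x)=\int_0^x\coth^{2\gamma}(x'/2)\,dx',\qquad B(x)=\int_0^x\tanh^{2\gamma}(x'/2)\,dx'. \tag{28}$$

The substitution $\gamma\to-\gamma$ exchanges $A$ and $B$.

Iterated integrals of $A$ and $B$ are generated by the system $y_1'=\mu A'y_2$, $y_2'=\mu B'y_1$, with $y_1(0)=1$, $y_2(0)=0$. Indeed $y_1+y_2=1+\sum_n\mu^nS_n$, with $S_1=B$, $S_2=\int S_1dA$, $S_3=\int S_2dB$, and $S_4=\int S_3dA$. In the variable $\nu=\tanh^2(x/2)$ the solution is

$$y_2=\frac{\mu}{\frac12+\gamma}\,\nu^{1/2+\gamma}(1-\nu)^{-\mu}\,{}_2F_1(\tfrac12+\gamma-\mu,\,1-\mu;\,\tfrac32+\gamma;\,\nu).$$

Gauss' formula for the hypergeometric function at $\nu=1$ gives, for large $x$,

$$\ln(y_1+y_2)\to\mu x+\ln\frac{\Gamma(\frac12+\gamma)\Gamma(\frac12+\mu)}{\Gamma(\frac12)\Gamma(\frac12+\gamma+\mu)}=\mu x+\sum_{n\ge1}k_n\mu^n. \tag{29}$$

Here $\Gamma$ is Euler's function, $\psi$ is its logarithmic derivative, and $k_n(\gamma)=[\psi^{(n-1)}(\frac12)-\psi^{(n-1)}(\frac12+\gamma)]/n!$.

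At first order, $B\to x+k_1$, so that $A-B\to\Delta\equiv\pi\tan\theta$. At the next three orders, after integration by parts,

$$\int B\,dA\to\frac{B^2}2+k_2,\quad\int B^2dA\to\frac{B^3}3-k_3,\quad\int AB^2dA\to\frac{AB^3}3-\frac{B^4}{12}-\Delta k_3+k_4. \tag{30}$$

We shall need the combinations $C_3=k_3(\gamma)+k_3(-\gamma)$ and $C_4=k_4(\gamma)-k_4(-\gamma)$.

One further constant is defined by $\int B^3dA\to B^4/4-m(\gamma)$. To find $m(\gamma)-m(-\gamma)$, apply Cauchy's theorem to $[a-a(0)]^3db$ around the part of the bar to the left of a distant cross-section. On the lower edge, $a-a(0)=e^{i\theta}A$ and $db=e^{-i\theta}dB$. On the upper edge, $a-a(0)=i\Lambda+e^{i\theta}B$ and $db=e^{-i\theta}dA$, with $\Lambda=\pi/c$. On the cross-section, $db=e^{-2i\theta}da$. These three sides together contribute

$$e^{2i\theta}[m(\gamma)-m(-\gamma)]+3i\Lambda e^{i\theta}k_3+3\Lambda^2k_2+i\Lambda^3e^{-i\theta}\Delta+\tfrac14\Lambda^4e^{-2i\theta}.$$

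The contribution of the contact is real, so this expression is real too. The reflection formula for $\psi$ gives $k_3=\frac12C_3-\pi^3s/(6c^3)$, and we conclude that

$$m(\gamma)-m(-\gamma)=-\frac{3\pi C_3}{4sc}. \tag{31}$$

Expanding the powers of $A-B$, and using Eqs. (30), (31) and their counterparts with $\gamma\to-\gamma$, we obtain

$$\begin{aligned}
\int(A-B)^2\,d\frac{A+B}2&\to\Delta^2\frac{A+B}2-C_3,\\
\int(A-B)^3\,d\frac{A+B}2&\to\Delta^3\frac{A+B}2-\frac{3\pi C_3}{4sc}+\frac32(C_4-\Delta C_3).
\end{aligned} \tag{32}$$

Evaluated at $x=L/2$, where $c(A+B)=U$, these two integrals are $-I_1/(2\pi c^3)$ and $I_3/(4c^4)$. The integral $I_2$ is $U$ times a constant independent of $L$.

Equation (27) therefore makes $D$ a linear function of $U$. Its slope is fixed by the interior of the bar, where $u=-2s(y-\pi/2)$ and $dq=dy$. This gives

$$D=\tfrac13\pi^3s^2U-\tfrac14\pi cC_3-sc^2(C_4-\Delta C_3),\qquad U=c\,[L+k_1(\gamma)+k_1(-\gamma)].$$

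Substituting into Eq. (23) and restoring $W$, we arrive at

$$F=\frac13-\frac{2\tan^2\theta}{3\varrho^2}+\frac{4C_4\tan\theta+\pi C_3(1-3\tan^2\theta)}{2\pi^4\varrho^3}, \tag{33}$$

where

$$\begin{aligned}
\varrho&=L/W+\pi^{-1}\left[2\psi(\tfrac12)-\psi(\tfrac12+\gamma)-\psi(\tfrac12-\gamma)\right],\\
C_3&=\tfrac16\left[2\psi''(\tfrac12)-\psi''(\tfrac12+\gamma)-\psi''(\tfrac12-\gamma)\right],\\
C_4&=\tfrac1{24}\left[\psi'''(\tfrac12-\gamma)-\psi'''(\tfrac12+\gamma)\right].
\end{aligned} \tag{34}$$

The quantity $\varrho$ is the two-terminal resistance $R$ in units of $\rho_{xx}$. The corrections to Eq. (33) are exponentially small in $L/W$. For $\theta=\pi/4$ and $L=3W$ it gives $F\approx0.30$.

In a weak field, Eq. (33) reduces to

$$F=\frac13-\theta^2\left[\frac23\frac{W^2}{L^2}-\frac{186\,\zeta(5)}{\pi^5}\frac{W^3}{L^3}\right]+O(\theta^4). \tag{35}$$

This can be checked independently. To first order in $\theta$, separation of variables (with $W=\pi$) gives

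$$u=\frac{8\theta}\pi\sum_{n\ \rm odd}\frac{\cos ny}{n^2}\left[1-\frac{\cosh n(x-L/2)}{\cosh(nL/2)}\right],$$

and substitution into Eq. (23) reproduces Eq. (35).

For strong fields we let $L/W\to\infty$ and $\theta\to\pi/2$ at fixed $(W/L)\tan\theta$. The neglected terms still vanish in this limit. With $\varepsilon=\frac12-\gamma$ one has $C_3=1/(3\varepsilon^3)+O(1)$, $C_4=1/(4\varepsilon^4)+O(\varepsilon)$, and $\tan\theta=\cot\pi\varepsilon$. The terms of order $\varepsilon^{-5}$ cancel, and the last term of Eq. (33) tends to $\tan^3\theta/(3\varrho^3)$. Since $\varrho\simeq L/W+\tan\theta$, we find

$$F=\tfrac13\left(1-2\xi^2+\xi^3\right),\qquad\xi=\frac{|\rho_{xy}|}R=\frac{|\rho_{xy}|}{\rho_{xx}L/W+|\rho_{xy}|}. \tag{36}$$

As the Hall resistance takes over the two-terminal resistance, $F$ decreases monotonically from $\frac13$ to zero. Every value in between thus occurs in a purely diffusive conductor. The mean free path is sent to zero before $\theta\to\pi/2$, as is required near the corners, where the current density is singular.

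In summary, we have obtained an exact sum rule for semiclassical shot noise, which identifies ballistic transmission, finite scattering steps, and broken reciprocity as the only sources of deviation from one third. A diffusive conductor has $F\le\frac13$, with equality exactly when its potential is even in the magnetic field. Its counting statistics is bounded by the zero-field result. For a long Hall bar the noise is given in closed form by Eq. (33). The individual higher cumulants of the Hall bar, and corrections due to quantum interference, remain to be calculated.

---

[1] C. W. J. Beenakker and M. Büttiker, Phys. Rev. B **46**, 1889 (1992).

[2] K. E. Nagaev, Phys. Lett. A **169**, 103 (1992).

[3] M. J. M. de Jong and C. W. J. Beenakker, Phys. Rev. B **51**, 16867 (1995); cond-mat/9501004.

[4] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[5] E. V. Sukhorukov and D. Loss, Phys. Rev. Lett. **80**, 4959 (1998); Phys. Rev. B **59**, 13054 (1999).

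[6] H. Lee, L. S. Levitov, and A. Yu. Yakovets, Phys. Rev. B **51**, 4079 (1995).

[7] S. Pilgram, A. N. Jordan, E. V. Sukhorukov, and M. Büttiker, Phys. Rev. Lett. **90**, 206801 (2003).

[8] B. Derrida, B. Douçot, and P.-E. Roche, J. Stat. Phys. **115**, 717 (2004).

[9] E. Akkermans, T. Bodineau, B. Derrida, and O. Shpielberg, EPL **103**, 20001 (2013).

[10] F. von Oppen, Phys. Rev. B **56**, 9674 (1997); cond-mat/9707219.

[11] E. Khalaf, M. A. Skvortsov, and P. M. Ostrovsky, Phys. Rev. B **93**, 125405 (2016); arXiv:1511.02227.

[12] S. Xiong, N. Read, and A. D. Stone, Phys. Rev. B **56**, 3982 (1997); cond-mat/9701077.

[13] C. Pozderac and B. Skinner, arXiv:2104.05714 (2021).

[14] Sh. M. Kogan and A. Ya. Shul'man, Sov. Phys. JETP **29**, 467 (1969).

[15] J. C. W. Song and L. S. Levitov, Phys. Rev. B **90**, 075415 (2014).

[16] K. E. Nagaev, Phys. Rev. B **52**, 4740 (1995); V. I. Kozub and A. M. Rudin, Phys. Rev. B **52**, 7853 (1995).

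[17] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).

[18] M. Kaiser, R. L. Jack, and J. Zimmer, J. Stat. Phys. **168**, 259 (2017); arXiv:1611.06509.

[19] R. F. Wick, J. Appl. Phys. **25**, 741 (1954); H. J. Lippmann and F. Kuhrt, Z. Naturforsch. **13a**, 462 (1958); R. W. Rendell and S. M. Girvin, Phys. Rev. B **23**, 6610 (1981).
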